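\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Cone of Betti diagrams of bigraded modules]
{The cone of Betti diagrams of bigraded modules in two variables}
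\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Betti diagrams of all finitely generated bigraded modules
over $\kk[x,y]$ by an explicit system of linear inequalities in auxiliary
integer unknowns. For artinian modules with relations in one total degree,
the extremal rays of the cone of Betti diagrams are parametrised by cyclic
sequences of distinct integers. This contains the pure case, treated by
Boij and Fl{\o}ystad. For arbitrary artinian modules, every finitely
generated submonoid of $\NN^n$ occurs as a face of the monoid of Betti
diagrams. We also show that a pure cone in three variables can have
infinitely many extremal rays up to twist.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{BS}, M.~Boij and J.~S\"oderberg conjectured that the cone of Betti
diagrams of graded artinian modules over a polynomial ring is spanned by
pure diagrams. This was established in \cite{EFW} and \cite{ES}. Much less
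is known for the fine grading, even over $S=\kk[x,y]$.

Building on \cite{Fl}, Boij and G.~Fl{\o}ystad \cite{BF} described the cone
$P(e_1,e_2)$ of those bigraded artinian $S$-modules whose resolution is
pure in the total degree, with degree differences $e_1$ and $e_2$. They
showed that it is cut out by nonnegativity and the multigraded
Herzog--K\"uhl equations, and that its extremal rays are indexed, up to
twist, by the order ideals in a triangle. C.~Berkesch, D.~Erman and
M.~Kummini \cite{BEK} then found further extremal rays in the cone $P$ of
\emph{all} bigraded artinian modules. Their sufficient condition for
extremality is that the degrees in the resolution form a single cycle, when
two degrees with a common coordinate are joined by an edge. By analogy with
\cite{BS} one would expect this condition to be necessary. It is not.

\begin{example}\label{ExIntro}
Let $\gamma_1$ and $\gamma_2$ be the diagrams with an entry $1$ in each of
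the following degrees.
\[
\begin{array}{c|c|c|c}
 & \beta_0&\beta_1&\beta_2\\ \hline
\gamma_1&(5,0),(0,2)&(7,0),(5,2),(2,7),(0,9)&(7,7),(2,9)\\
\gamma_2&(4,1),(1,5)&(6,1),(3,4),(4,5),(1,8)&(6,4),(3,8)
\end{array}
\]
Each of them is a cycle. We shall see in Example \ref{ExBars} that
$\gamma_1+\gamma_2$ is the Betti diagram of an artinian module. By the
Herzog--K\"uhl equations, any element of $P$ supported in these positions
is of the form $w_1\gamma_1+w_2\gamma_2$. Its Hilbert function in degree
$(3,4)$ is $w_1-w_2$, which must be nonnegative. Hence $\gamma_1+\gamma_2$
spans an extremal ray of $P$, although it consists of two cycles.
\end{example}

In this paper we describe the whole cone $P$, and also the Betti diagrams
themselves, over any field. A \emph{barcode} is a finite multiset of
intervals $[s,t)$ of integers. For a sequence $(m_j)_{j\in\ZZ}$ of barcodes,
let $L_j(s,t)$ be the number of intervals in $m_j$ which contain $[s,t)$
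and have left end $s$. Let $R_j(s,t)$ be the number which contain $[s,t)$
and have right end $t$. Our main result is simplest to state for
\emph{disjoint} diagrams, meaning that
$\beta_{0,\bfa}=\beta_{2,\bfa}=0$ whenever $\beta_{1,\bfa}\ne0$.

\begin{theoremA}
A disjoint diagram $\beta$ of nonnegative integers is the Betti diagram of
a finitely generated bigraded $S$-module if and only if there are barcodes
$m_j$ such that exactly
$\sum_{\bfa\le(i,j)}(\beta_{0,\bfa}-\beta_{1,\bfa}+\beta_{2,\bfa})$
intervals of $m_j$ contain $i$, for all $i$ and $j$, and
\[
L_j(s,t)-L_{j-1}(s,t)\le\beta_{0,(s,j)},\qquad
R_{j-1}(s,t)-R_j(s,t)\le\beta_{2,(t,j)}
\]
for all $j$ and $s<t$. In the first inequality $t=\infty$ is allowed.
\end{theoremA}

Theorem \ref{ThmMain} is the version for arbitrary diagrams. It shows that
$P$ is polyhedral in every finite range of degrees and does not depend on
$\kk$. The extremal rays can be listed as soon as the middle term of the
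resolution is pure.

\begin{theoremB}
The Betti diagrams of the artinian modules whose relations all have total
degree $d$ are precisely the sums of certain diagrams $\beta_\alpha$, one
for each cyclic sequence $\alpha$ of at least two distinct integers. Each
$\beta_\alpha$ spans an extremal ray of $P$.
\end{theoremB}

The rays of \cite{BF} are those for which all steps of $\alpha$ are $e_1$
or $-e_2$. The relations in Example \ref{ExIntro} have total degrees $7$
and $9$, so single cycles no longer suffice for two total degrees. With no
restriction on the degrees, the faces are as complicated as finite
generation permits.

\begin{theoremC}
For every finitely generated submonoid $\Gamma$ of $\NN^n$ there is a
finite set $Z$ of positions such that the Betti diagrams of bigraded
artinian $S$-modules supported in $Z$ form a monoid isomorphic to $\Gamma$.
\end{theoremC}

Thus every pointed rational polyhedral cone is a face of $P$. The
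construction also shows that recognising Betti diagrams is NP-complete,
whereas membership in $P$ can be decided in polynomial time. Finally,
\cite[Section 4]{BF} asks whether the pure cones in three variables have
finitely many extremal rays up to twist, and singles out $P(1,2,1)$. We
determine this cone and find that the answer is no.

Some of the ideas come from other subjects. The inequalities of Theorem A
with right hand side zero are those behind the matchings of U.~Bauer and
M.~Lesnick \cite{BL} for surjections and injections of $\kk[x]$-modules.
In \cite{BOST}, closed curves that determine the Betti diagram are attached
to a given bigraded module. The ``runs'' in our proof of Theorem C are a
weighted form of the normal rulings of Legendrian fronts \cite{CP,Fu},
whose relation to sheaves is developed in \cite{STZ}. The proofs below do
not rely on results from these papers.

Section \ref{SecPre} fixes notation. Section \ref{SecCone} characterises the
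Betti diagrams and their cone. Theorem B is proved in Section \ref{SecOne}
and Theorem C in Section \ref{SecFaces}. Section \ref{SecThree} treats three
variables.

\section{Preliminaries}\label{SecPre}

Let $\kk$ be any field and give $S=\kk[x,y]$ its $\ZZ^2$-grading. All
modules are finitely generated and graded, and maps have degree zero.

\subsection{Diagrams and the Herzog--K\"uhl equations}
A \emph{position} is a pair $(i,\bfa)$ with $i\in\{0,1,2\}$ and
$\bfa\in\ZZ^2$. A \emph{diagram} is a finitely supported family
$\beta=(\beta_{i,\bfa})$ of rational numbers indexed by the positions. Put
\[
h_\beta(\bfa)=\sum_{\bfb\le\bfa}
(\beta_{0,\bfb}-\beta_{1,\bfb}+\beta_{2,\bfb}).
\]
A diagram is determined by $h_\beta$, $\beta_0$ and $\beta_2$. If $\beta$
is the Betti diagram of $M$, so that
$\beta_{i,\bfa}=\dim\Tor_i(M,\kk)_\bfa$, then $h_\beta$ is the Hilbert
function of $M$. The Koszul complex gives the standard formulas (see also
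\cite{Mo})
\begin{equation}\label{EqKoszul}
\beta_{0,\bfa}=\dim\,(M/(x,y)M)_\bfa,\qquad
\beta_{2,\bfa}=\dim\,(\soc M)_{\bfa-(1,1)}.
\end{equation}

We say that the degree $(i,j)$ lies in \emph{column} $i$ and \emph{row}
$j$. The Herzog--K\"uhl (HK) equations state that
$\beta_0-\beta_1+\beta_2$ sums to zero along each row and each column. They
hold if and only if $h_\beta$ has finite support.

Let $\cB$ be the monoid of Betti diagrams of artinian modules and $P$ the
rational cone it generates. For a set $Z$ of positions, $\cB(Z)$ and $P(Z)$
consist of the elements supported in $Z$. Since all entries are
nonnegative, $P(Z)$ is a face of $P$ and is generated by $\cB(Z)$.

\subsection{Barcodes}
A \emph{bar} is an interval $[s,t)$ with $s\in\ZZ$,
$t\in\ZZ\cup\{\infty\}$ and $s<t$. We say that it \emph{starts} at $s$ and
\emph{ends} at $t$. Let $\kk[s,t)$ be the cyclic $\kk[x]$-module which is
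nonzero exactly in the degrees $s\le i<t$. Every graded $\kk[x]$-module is
a direct sum of such modules, and the multiplicities $m[s,t)$ form its
barcode $m$. There is a nonzero map $\kk[s,t)\to\kk[s',t')$ if and only if
$s'\le s<t'\le t$, and it is then unique up to a scalar. We write
\[
L_m(s,t)=\sum_{t'\ge t}m[s,t'),\qquad R_m(s,t)=\sum_{s'\le s}m[s',t).
\]
Conditions involving $R$ are always meant for finite $t$ only. For a
sequence $(m_j)$ we abbreviate $L_{m_j}$ and $R_{m_j}$ to $L_j$ and $R_j$.

We use Hall's theorem in its defect form \cite{LP}. In a finite bipartite
graph with sides $X$ and $Y$, the least number of vertices of $X$ left
uncovered by a matching is the maximum of $|X'|-|N(X')|$ over all
$X'\subseteq X$. Here $N(X')$ is the set of neighbours of $X'$.

\section{The positive cone of bigraded Betti diagrams}\label{SecCone}

A bigraded $S$-module is a sequence of graded $\kk[x]$-modules, one for
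each row, with a map from each to the next. These maps are subject to no
relations, and by \eqref{EqKoszul} each of them controls one row of
$\beta_0$ and $\beta_2$. We therefore begin with a single map.

\subsection{Maps of modules in one variable}
For a map $\phi:U\to V$ of graded $\kk[x]$-modules, let $g_\phi(s)$ be the
dimension of the cokernel of $(U/xU)_s\to(V/xV)_s$. Let $\sigma_\phi(t)$ be
the dimension of the kernel of $(\soc U)_{t-1}\to(\soc V)_{t-1}$.

Given decompositions of $U$ and $V$ into bars, call $\phi$ \emph{reduced}
if all its components between equal bars vanish. A nonzero component
between equal bars is invertible, so it may be split off by row and column
operations. By induction on the number of bars, every map is the direct sum
of an isomorphism and a reduced map. The isomorphism contributes nothing to
$g_\phi$ and $\sigma_\phi$.

\begin{proposition}\label{PropMap}
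Let $U$ and $V$ have barcodes $u$ and $v$, and let $g,\sigma:\ZZ\to\NN$ be
functions. There is a reduced map $\phi:U\to V$ with $g_\phi=g$ and
$\sigma_\phi=\sigma$ if and only if, for all $s<t$,
\begin{align}
L_v(s,t)-L_u(s,t)+u[s,t)&\le g(s)\le L_v(s,s+1),\label{EqG}\\
R_u(s,t)-R_v(s,t)+v[s,t)&\le \sigma(t)\le R_u(t-1,t).\label{EqS}
\end{align}
\end{proposition}

\begin{proof}
Let $\phi$ be reduced. The matrix of $(U/xU)_s\to(V/xV)_s$ has a column for
each bar of $U$ starting at $s$ and a row for each bar of $V$ starting at
$s$. So there are $L_v(s,s+1)$ rows. An entry can be nonzero only when the
bar of $U$ is strictly longer than the bar of $V$. Hence the $L_v(s,t)$
rows of the bars ending at $t$ or later have their nonzero entries in
$L_u(s,t)-u[s,t)$ columns. This gives \eqref{EqG}.

The matrix of $(\soc U)_{t-1}\to(\soc V)_{t-1}$ is indexed by the bars
ending at $t$, and has $R_u(t-1,t)$ columns. An entry can be nonzero only
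when the bar of $V$ is strictly longer than the bar of $U$. Hence the
$R_u(s,t)$ columns of the bars starting at $s$ or earlier have their
nonzero entries in $R_v(s,t)-v[s,t)$ rows. This gives \eqref{EqS}.

Conversely, assume the inequalities. Fix $s$, and join each bar of $V$
starting at $s$ to all strictly longer bars of $U$ starting at $s$. If the
shortest bar in a set $X'$ of these bars of $V$ is $[s,t)$, then
$|X'|-|N(X')|$ is at most the left side of \eqref{EqG}. By Hall's theorem
some matching leaves at most $g(s)$ of these bars of $V$ uncovered. By the
upper bound in \eqref{EqG} we may delete edges until exactly $g(s)$ are
uncovered. In the same way, for each finite $t$, match all but exactly
$\sigma(t)$ of the bars of $U$ ending at $t$ with strictly longer bars of
$V$ ending at $t$.

Let $\phi$ have a nonzero component for each edge of each of these
matchings, and no other components. It is reduced. The components of the
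first kind vanish on $\soc U$, and those of the second kind have image in
$xV$. So the nonzero entries of each of the matrices above are exactly the
edges of the corresponding matching. Thus $g_\phi=g$ and
$\sigma_\phi=\sigma$.
\end{proof}

\subsection{Existence of modules}
The following is the main theorem.

\begin{theorem}\label{ThmMain}
Let $\beta$ be an integer diagram with $\beta_0$ and $\beta_2$ nonnegative.
It is the Betti diagram of a bigraded $S$-module if and only if there are
barcodes $m_j,c_j,u_j,v_j$, for $j\in\ZZ$, with
\[ m_{j-1}=c_j+u_j,\qquad m_j=c_j+v_j, \]
such that for all $i$, $j$ and $s<t$
\begin{gather}
\sum_{s'\le i<t'}m_j[s',t')=h_\beta(i,j),\tag{H}\label{H}\\
L_j(s,t)-L_{j-1}(s,t)+u_j[s,t)\le\beta_{0,(s,j)}\le L_{v_j}(s,s+1),
\label{EqB0}\\
R_{j-1}(s,t)-R_j(s,t)+v_j[s,t)\le\beta_{2,(t,j)}\le R_{u_j}(t-1,t).
\label{EqB2}
\end{gather}
The module is artinian if and only if $\beta$ fulfils the HK-equations.
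\end{theorem}

\begin{proof}
Since $m_j-m_{j-1}=v_j-u_j$, the conditions \eqref{EqB0} and \eqref{EqB2}
are \eqref{EqG} and \eqref{EqS} for the barcodes $u_j,v_j$ and the
functions $g(s)=\beta_{0,(s,j)}$ and $\sigma(t)=\beta_{2,(t,j)}$.

Let $\beta$ be the Betti diagram of $M$, and let $m_j$ be the barcode of
$N_j=\bigoplus_iM_{(i,j)}$. Then \eqref{H} holds. Write $y:N_{j-1}\to N_j$
as the sum of an isomorphism of modules with barcode $c_j$ and a reduced
map $\phi_j$. By \eqref{EqKoszul} we have $g_{\phi_j}(s)=\beta_{0,(s,j)}$
and $\sigma_{\phi_j}(t)=\beta_{2,(t,j)}$. Proposition \ref{PropMap} now
gives the inequalities.

Conversely, let $N_j$ have barcode $m_j$. Define $y:N_{j-1}\to N_j$ as the
sum of an isomorphism between summands with barcode $c_j$ and the reduced
map provided by Proposition \ref{PropMap}. Then $M=\bigoplus_jN_j$ has
Hilbert function $h_\beta$ and satisfies \eqref{EqKoszul}. Its degrees are
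bounded below and $M/(x,y)M$ has finite dimension, so it is finitely
generated. Its Betti diagram has the same $h$, $\beta_0$ and $\beta_2$ as
$\beta$, and so equals $\beta$. It is artinian if and only if $h_\beta$ has
finite support.
\end{proof}

\begin{corollary}\label{CorCone}
The monoid $\cB$ does not depend on $\kk$. A nonnegative diagram is in $P$
if and only if it fulfils the HK-equations and the system in Theorem
\ref{ThmMain} has a solution with nonnegative rational multiplicities. For
finite $Z$, the cone $P(Z)$ is polyhedral and the monoid $\cB(Z)$ is
finitely generated.
\end{corollary}

\begin{proof}
The system does not involve $\kk$, and it is linear and homogeneous in
$\beta$ and the multiplicities. This gives the first two statements. If
$\beta$ fulfils the HK-equations and has its degrees in $[0,N]^2$, then
$h_\beta$ vanishes outside this square. By \eqref{H}, the system then
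reduces to $O(N^3)$ conditions in $O(N^3)$ unknowns. So $P(Z)$ is the
projection of a rational polyhedral cone, and $\cB(Z)$ is the projection of
its monoid of integer points. The latter is finitely generated by Gordan's
lemma.
\end{proof}

For the standard grading, finite generation is due to Erman \cite{Er}.

\subsection{Disjoint diagrams}
Call a sequence of barcodes $(m_j)$ \emph{admissible} for $\beta$ if it
satisfies \eqref{H} and, for all $j$ and $s<t$,
\begin{align}
L_j(s,t)&\le L_{j-1}(s,t)+\beta_{0,(s,j)},\tag{L}\label{L}\\
R_{j-1}(s,t)&\le R_j(s,t)+\beta_{2,(t,j)}.\tag{R}\label{R}
\end{align}
Theorem A then reads as follows.

\begin{corollary}\label{CorDisj}
A disjoint diagram of nonnegative integers is a Betti diagram if and only
if it has an admissible sequence.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{EqB0} and \eqref{EqB2}. Given an admissible
sequence, put $c_j=\min(m_{j-1},m_j)$, so that $u_j$ and $v_j$ have no
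common bar. Let $\beta'_{0,(s,j)}$ be the maximum of $0$ and the numbers
\[ L_{v_j}(s,t)-\sum_{t'>t}u_j[s,t'),\qquad t>s, \]
which are the left sides of \eqref{EqB0}. It is at most $L_{v_j}(s,s+1)$.
If it is positive, it is attained at some $t$ with $v_j[s,t)>0$, since
increasing $t$ to the next such value does not decrease the expression. For
this $t$ we have $u_j[s,t)=0$, so \eqref{L} gives $\beta'_0\le\beta_0$.
Define $\beta'_2\le\beta_2$ from \eqref{EqB2} in the same way, and put
\[ \beta_1'=\beta_1-(\beta_0-\beta_0')-(\beta_2-\beta_2'). \]
Then $h_{\beta'}=h_\beta$, and $\beta'$ is a Betti diagram by Theorem
\ref{ThmMain}. In particular $\beta_1'\ge0$. Since $\beta$ is disjoint,
this forces $\beta'=\beta$.
\end{proof}

\begin{remark}\label{RemDual}
Suppose $\beta$ fulfils the HK-equations, and put
$\beta^*_{i,\bfa}=\beta_{2-i,-\bfa}$ and $m^*_j[s,t)=m_{-j-1}[-t,-s)$. Then
$h_{\beta^*}(\bfa)=h_\beta(-\bfa-(1,1))$, so this duality preserves
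\eqref{H}. It turns \eqref{L} for row $j$ into \eqref{R} for row $-j$, and
conversely.
\end{remark}

\begin{example}\label{ExBars}
For the diagram $\gamma_1+\gamma_2$ of Example \ref{ExIntro}, take the
following barcodes, with $m_j=0$ for all other $j$.
\[
\begin{array}{c|ccccccc}
j&0&1&2,3&4&5,6&7&8\\ \hline
m_j&[5,7)&[4,7)&[0,6)&[0,3)&[0,3)&[0,3)&[0,2)\\
 & &[5,6)&[4,7)&[4,7)&[1,7)&[1,2)&
\end{array}
\]
They satisfy \eqref{H}, and no two bars in a row share an end. Each bar
$[s,t)$ of $m_j$ has $\beta_{0,(s,j)}=1$ or lies in a bar of $m_{j-1}$
starting at $s$. Each bar $[s,t)$ of $m_{j-1}$ has $\beta_{2,(t,j)}=1$ or
lies in a bar of $m_j$ ending at $t$. So the sequence is admissible, and
$\gamma_1+\gamma_2$ is in $\cB$.
\end{example}

\section{Modules with relations in one total degree}\label{SecOne}

Fix an integer $d$. Let $\alpha=(a_1,\ldots,a_l)$ be a sequence of $l\ge2$
distinct integers, considered up to rotation, and put $a_{l+1}=a_1$. The
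diagram $\beta_\alpha$ has the following entries equal to $1$, for
$i=1,\ldots,l$, and all other entries zero:
\[
\beta_{1,(a_i,\,d-a_i)},\qquad
\beta_{0,(a_i,\,d-a_{i+1})}\ \text{ if }a_i<a_{i+1},\qquad
\beta_{2,(a_i,\,d-a_{i+1})}\ \text{ if }a_i>a_{i+1}.
\]

\begin{theorem}\label{ThmOne}
For a diagram $\beta$ the following are equivalent.
\begin{enumerate}
\item[a.] It is the Betti diagram of an artinian module whose minimal
relations all have total degree $d$.
\item[b.] It is a nonnegative integer solution of the HK-equations, and
$\beta_0$, $\beta_1$, $\beta_2$ are supported in total degrees $<d$, $=d$,
$>d$ respectively.
\item[c.] It is a sum of diagrams $\beta_\alpha$.
\end{enumerate}
The $\beta_\alpha$ span distinct extremal rays of $P$, and these are all
the extremal rays of the face generated by the diagrams in a.
\end{theorem}

\begin{proof}
In a minimal resolution $F_\bullet$, the smallest total degree of a
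generator of $F_i$ increases strictly with $i$. For an artinian module the
dual complex is also a minimal resolution, so the same holds for the
largest degree. Thus a.\ implies b.

Consider the complete directed graph on $\ZZ$, without loops. Given a
diagram supported as in b., assign to the arc $a\to a'$ the entry of
$\beta_0+\beta_2$ in degree $(a,d-a')$. The HK-equations for column $a$ and
row $d-a$ say that the outflow and the inflow at $a$ both equal
$\beta_{1,(a,d-a)}$. So the diagrams in b.\ correspond to the finitely
supported nonnegative integer circulations, and the $\beta_\alpha$
correspond to the simple directed cycles. Every such circulation is a sum
of simple cycles, and a circulation supported on a simple cycle is a
multiple of it. Hence b.\ and c.\ are equivalent, and the last statement
will follow once we show that b.\ implies a.

Assume b.\ and write $h=h_\beta$. The supports and the HK-equation for
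column $i$ give
\[
h(i,j)-h(i-1,j)=
\begin{cases}
\ \ \sum_{j'\le j}\beta_{0,(i,j')}&\text{if }i+j<d,\\
-\sum_{j'>j}\beta_{2,(i,j')}&\text{if }i+j\ge d.
\end{cases}
\]
Likewise $h(i,j)-h(i,j-1)$ is nonnegative for $i+j<d$ and nonpositive for
$i+j\ge d$. In particular $h(\cdot,j)$ is unimodal with finite support. Let
$m_j$ consist of the nonempty level sets $\{i\mid h(i,j)\ge\nu\}$ for
$\nu=1,2,\ldots$. Then \eqref{H} holds.

We check \eqref{L}. If $s+j\ge d$ then $L_j(s,t)=0$, so let $s+j<d$. Put
$\ell_j=\sum_{j'\le j}\beta_{0,(s,j')}$. Then
\[
L_j(s,t)=\min\bigl\{\ell_j,\ \max\{0,\,h(t-1,j)-h(s-1,j)\}\bigr\}
\]
for finite $t$, and the same holds for $j-1$. If $t-1+j<d$, the two values
are $\ell_j$ and $\ell_{j-1}$, which differ by $\beta_{0,(s,j)}$. Otherwise
$h(t-1,j)\le h(t-1,j-1)$, while $h(s-1,j)\ge h(s-1,j-1)$. So the second
term of the minimum is no larger for $j$ than for $j-1$, and \eqref{L}
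follows again.

The duality of Remark \ref{RemDual} preserves condition b., with $-d$ in
place of $d$, and it preserves level sets. So \eqref{R} holds too. Since
$\beta$ is disjoint, Corollary \ref{CorDisj} gives a.
\end{proof}

\begin{remark}
The diagram $\beta_\alpha$ is pure with differences $e_1,e_2$ exactly when
each step $a_{i+1}-a_i$ is $e_1$ or $-e_2$. These are therefore the
extremal rays of $P(e_1,e_2)$, which in \cite{BF} are labelled by order
ideals. For $(e_1,e_2)=(2,3)$, the sequence $(0,2,4,1,3)$ gives the
equivariant resolution of \cite{EFW}, and $(0,2,4,6,3)$ gives the quotient
of monomial ideals of \cite{BS}.
\end{remark}

\section{The faces of the cone}\label{SecFaces}

We now prove Theorem C. As in Example \ref{ExIntro}, we take a union of
cycles and ask for which weights on the cycles we get a Betti diagram. We
first translate this into a combinatorial problem. We then show that this
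problem can express systems of linear inequalities with hidden integer
unknowns.

\subsection{Words and runs}
Let $I$ be a finite set. For each $p\in I$ take two letters $b_p$ and
$d_p$. A \emph{word} is a linear ordering of all these letters. It is
\emph{standard} if each $b_p$ is immediately followed by $d_p$. A
\emph{path} is a finite sequence of words, starting with a standard word,
in which each word arises from the previous one by interchanging two
adjacent letters. It is \emph{closed} if its last word is standard.

Let $w\in\NN^I$. A \emph{state} on a word is a matrix $(\mu_{pq})$ over
$\NN$ whose $p$'th row and $p$'th column both have sum $w_p$, and with
$\mu_{pq}=0$ unless $b_p$ precedes $d_q$. We regard the rows as indexed by
the $b$'s and the columns by the $d$'s, and call $b_p$ and $d_q$
\emph{partners} with multiplicity $\mu_{pq}$. On a standard word the only
state is the diagonal one.

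A \emph{run} of weight $w$ along a path is a choice of a state on each
word, such that each interchange $ef\to fe$ obeys the following rules.
\begin{enumerate}
\item[(i)] If one of $e,f$ is a $b$ and the other is a $d$, the matrix does
not change.
\item[(ii)] If both are $b$'s, or both are $d$'s, only the two rows,
respectively columns, indexed by $e$ and $f$ may change. For each letter of
the other kind, the number of partners of $e$ lying weakly to the left of
it does not decrease.
\end{enumerate}
In (ii) the sum of the two rows or columns is preserved, so the
corresponding numbers for $f$ do not increase. Hence \emph{a run read
backwards also obeys the rules}.

Call $\Gamma\subseteq\NN^I$ \emph{attainable} if it is the set of weights of
the runs along some path.

\begin{lemma}\label{LemInt}
Every attainable set is attained by a closed path. A finite intersection of
attainable subsets of $\NN^I$ is attainable.
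\end{lemma}

\begin{proof}
Following a path by its reverse closes it and does not change the set of
weights. Any two standard words are joined by a path in which $b_p$ always
precedes $d_p$. Along it the diagonal matrix is a run of any weight. Use
such paths to concatenate closed paths. Since the state on a standard word
is unique, the resulting set of weights is the intersection.
\end{proof}

\begin{proposition}\label{PropRuns}
Let $\Gamma\subseteq\NN^I$ be attainable. There are nonzero diagrams
$\gamma_p$, for $p\in I$, with entries $0$ and $1$ and pairwise disjoint
supports, such that for the union $Z$ of these supports
\[ \cB(Z)=\Bigl\{\sum_p w_p\gamma_p\Bigm| w\in\Gamma\Bigr\}. \]
\end{proposition}

\begin{proof}
1. Take a closed path attaining $\Gamma$. Give the letters of the first
word increasing real \emph{places}. At an interchange $ef\to fe$, let $f$
leave its place and arrive at a place immediately to the left of $e$ which
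has not been used before. Then relabel all the places by integers,
preserving their order.

We use consecutive rows of $\ZZ^2$ as follows. There is first one row for
each $p$, in which $b_p$ and $d_p$ arrive at their initial places. Then
there is one row for each interchange. Finally there is one row for each
$p$, in which $b_p$ and $d_p$ leave their last places. Define $\gamma_p$ by
entering a $1$ in degree $(a,j)$ whenever $b_p$ or $d_p$ arrives at or
leaves the place $a$ in row $j$. The homological degree of this entry is
given by
\[
\begin{array}{c|cc}
 &\text{arrives}&\text{leaves}\\ \hline
b_p&0&1\\ d_p&1&2
\end{array}
\]
Each row or column meeting $Z$ contains exactly two of its positions. They
have different degrees, they belong to the same $\gamma_p$, and exactly one
of them has homological degree $1$. These pairs link the support of
$\gamma_p$ into one cycle. So the solutions of the HK-equations supported
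in $Z$ are the diagrams $\beta=\sum w_p\gamma_p$, and these are disjoint.
By Corollary \ref{CorDisj} it suffices to show, for $w\in\NN^I$, that
admissible sequences for $\beta$ are the same as runs of weight $w$.

\medskip
2. A letter is \emph{present} at a place from the row of its arrival up to,
but not including, the row in which it leaves. The difference
$h_\beta(a,j)-h_\beta(a-1,j)$ is $w_p$ if $b_p$ is present at $a$ in row
$j$, is $-w_p$ if $d_p$ is present there, and is zero otherwise.

Let $(m_j)$ be admissible. By \eqref{H}, all bars are finite and $m_j=0$
for large $|j|$. If $\beta_0$ vanishes on column $a$, then \eqref{L} and
ascending induction on $j$ show that no bar starts at $a$. If $\beta_2$
vanishes on column $a$, then \eqref{R} and descending induction show that
no bar ends at $a$. Now $\beta_2$ vanishes on the places of the $b$'s,
$\beta_0$ vanishes on the places of the $d$'s, and both vanish on all other
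columns. So by \eqref{H}, exactly $w_p$ bars of $m_j$ start at each present
$b_p$, exactly $w_p$ end at each present $d_p$, and there are no other
endpoints. In other words, $m_j$ is a state on the word of letters present
in row $j$. Conversely, any sequence of such states satisfies \eqref{H}.

In the initial and final rows the states are diagonal. There $w_p$ equal
bars appear or disappear, and \eqref{L} and \eqref{R} hold. It remains to
show that in the row $j$ of an interchange $ef\to fe$, the conditions
\eqref{L} and \eqref{R} are equivalent to rule (i) or (ii).

\medskip
3. The duality of Remark \ref{RemDual} reverses the words and their order,
and exchanges the $b$'s with the $d$'s. It preserves (i) and (ii). So we
may assume that $f=b_p$. Let $f$ move from $s_3$ to $s_1$, and let $e$ be
at $s_2$, so that $s_1<s_2<s_3$.

Assume \eqref{L} and \eqref{R}. As $\beta_2$ vanishes on row $j$, we have
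$R_{j-1}\le R_j$. The sum of $R_j(s,t)$ over $t>s$ is $h_\beta(s,j)$, which
equals $h_\beta(s,j-1)$ unless $s_1\le s<s_3$. Hence
\begin{equation}\label{EqReq}
R_{j-1}(s,t)=R_j(s,t)\qquad\text{if }s<s_1\text{ or }s\ge s_3.
\end{equation}
Taking differences in $s$, we see that the bars starting outside
$[s_1,s_3]$ are unchanged. If $e$ is a $d$, only the row of $f$ in the
matrix could change, and the column sums show that it does not. If $e$ is a
$b$, only the rows of $e$ and $f$ can change, and \eqref{L} for $s=s_2$ is
precisely the inequality in (ii).

Conversely, (i) or (ii) implies \eqref{EqReq}. It also implies \eqref{L},
where for $s=s_1$ we use $\beta_{0,(s_1,j)}=w_p$. We must check \eqref{R}
for $s_1\le s<s_3$. If $s<s_2$, then
\[ R_{j-1}(s,t)=R_{j-1}(s_1-1,t)=R_j(s_1-1,t)\le R_j(s,t). \]
If $s\ge s_2$, then $R_{j-1}(s,t)=0$ unless $t>s_3$, and in that case
\[ R_{j-1}(s,t)\le R_{j-1}(s_3,t)=R_j(s_3,t)=R_j(s,t).\qedhere \]
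\end{proof}

\subsection{Imposing inequalities}
For $T\subseteq I$ write $w(T)=\sum_{p\in T}w_p$.

\begin{proposition}\label{PropIneq}
Let $p_1,q_1,\ldots,p_k,q_k$ be distinct elements of $I$. Let $\cA$ and
$\cA'$ be sets of pairs $(J,T)$, where $J\subseteq\{1,\ldots,k\}$ and
$T\subseteq I$ contains none of the $p_j,q_j$. Then the set of $w\in\NN^I$
for which there is $\xi\in\NN^k$ with
\begin{align*}
\xi_j&\le\min\{w_{p_j},w_{q_j}\}&&\text{for all }j,\\
\textstyle\sum_{j\in J}\xi_j&\le w(T)&&\text{for }(J,T)\in\cA,\\
\textstyle\sum_{j\in J}(w_{p_j}-\xi_j)&\le w(T)&&\text{for }(J,T)\in\cA'
\end{align*}
is attainable. The same holds if the $q_j$ are omitted and $w_{q_j}$ is
read as $0$. In particular $\{w\mid w(T')\le w(T)\}$ is attainable for
disjoint $T',T\subseteq I$.
\end{proposition}

\begin{proof}
Order $I$ as $p_1<q_1<\cdots<p_k<q_k$, followed by the remaining elements.
Divide it into \emph{blocks}, namely the sets $\{p_j,q_j\}$ and a singleton
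for each remaining element. Start with the standard word in this order, and
move all the $b$'s to the left of all the $d$'s.

We shall never interchange two $d$'s. So we may picture $b_p$ as a
\emph{box} $p$ holding $w_p$ balls, of which $\mu_{pq}$ have \emph{colour}
$q$. The colours are ordered as $I$. At the start each box holds only its
own colour. We make three observations.

(a) When two neighbouring boxes are interchanged, they may trade balls. The
only restriction is that, for each colour $c$, the number of balls of
colour $\le c$ in the box moving right does not decrease. Making no trade
is always allowed. It is forced if all colours in the box moving right are
smaller than all colours in the other box.

(b) Interchanging two boxes twice allows any redistribution of their balls.
Indeed, at the first interchange give the smallest balls to the box moving
right. The other box then holds the largest balls, so the second
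interchange is unrestricted.

(c) By moving $b_p$ to the right of $d_c$ and back, we require that box $p$
holds no colour $\le c$, and we do not change the state. This can be done
for several boxes without interchanging any two of them, provided that they
form a final segment of the boxes and that the bounds $c$ increase weakly
from left to right. We call this a \emph{test}.

A state is \emph{separated} if each box holds only colours from its own
block. When the boxes stand in the order of their blocks, we can test that
no box holds a colour from an earlier block. Counting balls from the right
shows that this is a test for being separated.

\begin{claim}
Suppose the boxes stand in the order of their blocks and the state is
separated. Let $z_j$ be the right hand box of the block of $p_j$, and let
it hold $\kappa_j$ balls of colour $p_j$. For each pair $(J,T)$ there is a
sequence of interchanges, returning to the same word, through which the run
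can be continued if and only if $\sum_{j\in J}\kappa_j\le w(T)$. Every such
continuation ends in the state in which it began.
\end{claim}

The sequence has five stages.
\begin{enumerate}
\item[1.] Bring the boxes of $T$, followed by the boxes $z_j$ for $j\in J$,
to the right end of the line of boxes. Keep the order within each of these
two groups and among the remaining boxes, and interchange each pair of
boxes at most once.
\item[2.] For $j\in J$ in increasing order, move $z_j$ to the left past all
the boxes of $T$. Then undo these interchanges in reverse order.
\item[3.] Test that $z_j$ holds no colour $\le p_j$, for all $j\in J$.
\item[4.] Perform stages 1 and 2 backwards.
\item[5.] Test that the state is separated.
\end{enumerate}

Consider a continuation of the run. At each interchange in stage 1, the box
moving right belongs to a strictly earlier block than the other box. By
(a), no trade occurs. In the second half of stage 2 the box $z_j$ only
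moves right, so its number of balls of colour $\le p_j$ cannot decrease. By
stage 3, this number is therefore zero already when $z_j$ has passed $T$ in
the first half. During that passage, the number of balls of colour
$\le p_j$ in the boxes of $T$ thus grows by $\kappa_j$. Since the $p_j$
increase with $j$, the boxes of $T$ hold at least $\sum_{j\in J}\kappa_j$
balls at the end of the first half. This proves the inequality.

The final state is separated. Reading the run backwards, we see as above
that no trade occurs while stage 1 is undone. So the boxes outside
$T\cup\{z_j\mid j\in J\}$ never change their contents. This set contains at
most one box from each block, and in a separated state the contents of that
box are determined by the rest of its block. Hence the final state is the
initial one.

Conversely, assume the inequality. In the first half of stage 2, let the
boxes of $T$ take all balls of colour $p_j$ from each $z_j$, in return for
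balls of their own colours. Make no other trades in stages 1 and 2. The
test in stage 3 is then passed, and in stage 4 we retrace our steps. This
proves the claim.

\medskip
The required path now continues as follows. Interchange the boxes $p_j$ and
$q_j$ twice, for each $j$. The state remains separated. By (b), the number
$\xi_j$ of balls of colour $p_j$ in box $q_j$ can be any integer from $0$
to $\min\{w_{p_j},w_{q_j}\}$. Apply the claim to each pair in $\cA$. This
imposes exactly the inequalities for $\cA$.

Next interchange $p_j$ and $q_j$ once more, so that $p_j$ is the right hand
box. By (a) it then holds $\kappa_j\ge w_{p_j}-\xi_j$ balls of colour
$p_j$, and equality is possible. Apply the claim to each pair in $\cA'$.
The run can be completed if and only if $\xi$ also satisfies the
inequalities for $\cA'$.

If the $q_j$ are omitted, we leave out the interchanges involving them.
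Then $z_j=p_j$ and $\kappa_j=w_{p_j}$, and the proof is unchanged.
\end{proof}

\subsection{Realising a monoid}
The following is a more precise form of Theorem C.

\begin{theorem}\label{ThmUniv}
Let $\Gamma$ be a finitely generated submonoid of $\NN^n$. There are a
finite set $Z$ of positions and a linear map $\Phi$ from $\QQ^n$ to the
space of diagrams such that $\cB(Z)=\Phi(\Gamma)$. The entries of $\Phi(r)$
are linear forms in $r$ with coefficients in $\NN$, and the coordinates
$r_1,\ldots,r_n$ occur among them. In particular $\Phi$ is injective.
\end{theorem}

\begin{proof}
Let $\Gamma$ be generated by the columns of a matrix $(a_{ij})$ with no
zero column, and let $N\ge1$ bound its entries. For $r\in\NN^n$ put
$\rho=r_1+\cdots+r_n$. For each column $j$ and each $0\le\nu\le N$ take an
integer unknown $\xi_{j\nu}$ with $0\le\xi_{j\nu}\le\rho$, and consider the
equations
\begin{equation}\label{EqSys}
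\xi_{j0}+\xi_{j\nu}=\rho\quad(1\le\nu\le N),\qquad
\sum_j\sum_{\nu=1}^{a_{ij}}\xi_{j\nu}=r_i\quad(1\le i\le n).
\end{equation}
The first equations force $\xi_{j1},\ldots,\xi_{jN}$ to have a common value
$t_j$, and the second then say that $r_i=\sum_ja_{ij}t_j$. Any solution of
the latter in $\NN$ has $t_j\le\rho$. So \eqref{EqSys} is solvable if and
only if $r\in\Gamma$.

Each equation has the form $\sum_{e\in J}\xi_e=\lambda$, where $\lambda$ is
$\rho$ or some $r_i$. If $J$ is empty it says that $r_i\le0$. Otherwise it
is equivalent to
\begin{equation}\label{EqPair}
\sum_{e\in J}\xi_e\le\lambda,\qquad
\sum_{e\in J}(\rho-\xi_e)\le|J|\rho-\lambda.
\end{equation}
The right hand sides are linear forms in $r$ with coefficients in $\NN$.
Let $K\ge1$ bound all these coefficients.

Let $I$ consist of two elements $p_e,q_e$ for each unknown $\xi_e$, and of
the pairs $(i,l)$ with $1\le i\le n$ and $1\le l\le K$. For $w\in\NN^I$ put
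$r_i=w_{(i,1)}$, and impose
\begin{equation}\label{EqW}
w_{(i,l)}=r_i\quad(l\ge2),\qquad w_{p_e}=\rho,\qquad w_{q_e}=\rho.
\end{equation}
These conditions, and any conditions $r_i\le0$, amount to inequalities
$w(T')\le w(T)$ with $T'$ and $T$ disjoint. Given \eqref{EqW}, each right
hand side in \eqref{EqPair} equals $w(T)$ for some set $T$ of pairs
$(i,l)$. The simultaneous solvability of the inequalities \eqref{EqPair} is
then a condition of the kind in Proposition \ref{PropIneq}.

By Lemma \ref{LemInt}, the set of $w$ satisfying \eqref{EqW} with
$r\in\Gamma$ is therefore attainable. Apply Proposition \ref{PropRuns}, and
let $\Phi(r)=\sum w_p\gamma_p$ with $w$ given by \eqref{EqW}.
\end{proof}

Together with Corollary \ref{CorCone}, this shows that the monoids $\cB(Z)$
with $Z$ finite are, up to isomorphism, exactly the finitely generated
submonoids of the monoids $\NN^n$.

\begin{corollary}
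a. Every pointed rational polyhedral cone is linearly isomorphic to a face
of $P$.

b. For every nonzero submonoid $\Gamma$ of $\NN$ there is an extremal ray
of $P$, with primitive integer point $\gamma$, such that $r\gamma$ is a
Betti diagram if and only if $r\in\Gamma$.

c. For an integer diagram given as an array over a square $[0,N]^2$,
membership in $P$ can be decided in polynomial time, while membership in
$\cB$ is NP-complete.
\end{corollary}

\begin{proof}
For a., embed the cone in an orthant and let $\Gamma$ be its monoid of
integer points. For b., note that $\Gamma$ is finitely generated, and take
$\gamma=\Phi(1)$.

For c., the system in the proof of Corollary \ref{CorCone} has polynomial
size. Its rational solvability is a linear programming problem, and so is
decidable in polynomial time \cite{Sch}. An integer solution is bounded by
the values of $h_\beta$, so membership in $\cB$ is in NP. The exact cover
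problem asks whether $(1,\ldots,1)$ lies in the monoid $\Gamma$ generated
by given vectors with entries $0$ and $1$. It is NP-complete \cite{Ka}. For
such $\Gamma$, the proof of Theorem \ref{ThmUniv} uses a set $I$ of
polynomial size and polynomially many inequalities, each costing $O(|I|^2)$
interchanges. So $\Phi(1,\ldots,1)$ can be computed in polynomial time, and
it is in $\cB$ if and only if there is an exact cover.
\end{proof}

\section{Trigraded artinian modules of codimension three}\label{SecThree}

Now let $S=\kk[x_1,x_2,x_3]$ with its $\ZZ^3$-grading. The cone $P(1,2,1)$
is generated by the Betti diagrams of artinian modules whose resolutions
are pure in the total degree, with differences $1,2,1$. It is a direct sum
of twists of its face $Q$, on which the total degrees are $1,2,4,5$.

We record each $\beta_i$ as a Laurent polynomial in $t_1,t_2,t_3$. With
$E_1,E_2,E_3$ the elementary symmetric polynomials, put
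\[ \eta=(E_1,\ E_1^2-E_2,\ E_2^2-E_1E_3,\ E_2E_3). \]
This is the diagram of the equivariant resolution of \cite{EFW}.

Let $\ep_1,\ep_2,\ep_3$ be the unit vectors, $\one$ their sum, and $|\bfa|$
the total degree of $\bfa$. We view a homogeneous Laurent polynomial $p$ of
degree zero as a function on the triangular lattice
$A=\{\bfa\mid|\bfa|=0\}$. A \emph{triangle} is a subset of $A$ of the form
$\{\bfa-\ep_1,\bfa-\ep_2,\bfa-\ep_3\}$ or
$\{\bfa+\ep_1,\bfa+\ep_2,\bfa+\ep_3\}$. A \emph{segment} is a subset
$\{\bfb-\delta,\bfb,\bfb+\delta\}$ of $A$, where $\delta=\ep_i-\ep_j$ and
$i\ne j$.

\begin{theorem}\label{ThmThree}
The cone $Q$ consists of the diagrams $p\cdot\eta$, where $p:A\to\QQ$ has
finite support and has nonnegative sum over every triangle and every
segment.
\end{theorem}

\begin{proof}
An artinian module with total degrees $1,2,4,5$ is generated in degree $1$
and has its socle in degree $2$. So consider any module $M=M_1\oplus M_2$
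concentrated in these two total degrees. Let $V=S_1$. The Koszul complex of
$M$ splits into maps
\[ \partial_i:\textstyle\bigwedge^iV\otimes M_1\to
\bigwedge^{i-1}V\otimes M_2, \]
whose kernel and cokernel are the parts of $\Tor_i(M,\kk)$ and
$\Tor_{i-1}(M,\kk)$ of total degree $i+1$. Thus $\partial_2$ is bijective
if and only if $F_1$ is generated in degree $2$ and $F_2$ in degree $4$.
The smallest and largest degrees of the $F_i$ increase strictly, so this
holds if and only if the resolution is pure with degrees $1,2,4,5$.

In that case the Hilbert series $H_1,H_2$ of $M_1,M_2$ satisfy
$E_2H_1=E_1H_2$. As $E_1$ and $E_2$ are coprime, $H_1=pE_1$ and $H_2=pE_2$
for a Laurent polynomial $p$ of degree zero. The Koszul complex then shows
that the Betti diagram is $p\cdot\eta$. The coefficients of $pE_1$ and
$pE_2$ are the sums of $p$ over the triangles.

Now fix $p$ for which these sums are nonnegative integers, and take graded
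vector spaces $M_1,M_2$ with Hilbert series $pE_1,pE_2$. A module structure
on their sum is an arbitrary choice of linear maps
$M_\bfa\to M_{\bfa+\ep_i}$ for $|\bfa|=1$. In degree $\bfb+\one$, with
$\bfb\in A$, the map $\partial_2$ is
\[ \bigoplus_{l=1}^3M_{\bfb+\ep_l}\longrightarrow
\bigoplus_{l=1}^3M_{\bfb+\one-\ep_l}. \]
This is a square matrix of size $n_\bfb=\sum_{i,l}p(\bfb+\ep_l-\ep_i)$. Its
three diagonal blocks are zero. The other six blocks are, up to sign, six
different structure maps. By Hall's theorem, its determinant is a nonzero
polynomial in the entries of the structure maps if and only if
\[ n_\bfb-\dim M_{\bfb+\ep_l}-\dim M_{\bfb+\one-\ep_l}\ge0
\qquad\text{for }l=1,2,3. \]
The left side equals $p(\bfb-\delta)+p(\bfb)+p(\bfb+\delta)$, where
$\delta=\ep_i-\ep_j$ and $\{i,j,l\}=\{1,2,3\}$. So the inequalities for the
segments are necessary.

If they hold, the finitely many determinants are simultaneously nonzero at
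some point over a finite extension of $\kk$. Restricting scalars gives an
$S$-module whose Betti diagram is a positive multiple of $p\cdot\eta$. The
case of rational $p$ follows by scaling.
\end{proof}

\begin{corollary}
The cone $P(1,2,1)$ has infinitely many extremal rays up to twist.
\end{corollary}

\begin{proof}
Let $\chi(\bfa)$ be $1,-1,0$ according as $a_1-a_2$ is $0,1,2$ modulo $3$.
It takes all three values on each triangle and each segment, and so sums to
zero there. Let $D_N$ be the hexagon of all $\bfa\in A$ with
$\max_i|a_i|\le N$. Define $p_N$ to be $\chi$ on $D_N$, to be $1$ on
$D_{N+2}\setminus D_N$, and to be zero elsewhere. A triangle or segment
meeting $D_N$ lies in $D_{N+2}$, where $p_N\ge\chi$. On all other triangles
and segments $p_N$ is nonnegative. Hence $p_N\cdot\eta$ is in $Q$.

The elements of $Q$ supported within the support of $p_N\cdot\eta$ form a
face, which is polyhedral by Theorem \ref{ThmThree}. So $p_N\cdot\eta$ is a
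finite sum of elements of extremal rays of $Q$. Since $p_N(0)=1$, one of
these, say $p\cdot\eta$, has $p(0)\ne0$.

The sum of $p_N$ over each triangle in $D_N$ is zero, and each summand has
nonnegative sum there. So $p$ also sums to zero over these triangles.
Consequently, when two of them share an edge, $p$ takes the same value at
the two opposite vertices. It follows that $p(\nu,\nu,-2\nu)=p(0)\ne0$ for
all integers $\nu$ with $0\le2\nu\le N$. Thus the supports of the functions
$p$ belonging to extremal rays have unbounded diameter. Twisting only
translates the support, so there are infinitely many classes.
\end{proof}

\end{document}
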